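\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\OO}{\mathrm O}
\newcommand{\sL}{\mathscr L}\newcommand{\cR}{\mathcal R}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cS}{\mathcal S}
\newcommand{\bp}{\mathbf p}\newcommand{\bq}{\mathbf q}\newcommand{\be}{\mathbf e}
\newcommand{\uu}{\mathrm u}\newcommand{\fm}{\mathfrak m}\newcommand{\eps}{\varepsilon}
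\DeclareMathOperator{\covol}{covol}\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Mass equidistribution for lifts without Hecke symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Faveri and Shem-Tov proved quantum unique ergodicity for the Pitale lifts, a sequence of Hecke--Maass forms on an arithmetic hyperbolic $4$-manifold. We show that the Hecke hypothesis can be removed. Every sequence of quasimodes in the space of theta lifts equidistributes, provided that its spectral width tends to zero. This condition cannot be weakened, and our rate has the optimal exponent in the width. For the Pitale lifts themselves we save a power of the eigenvalue. The upper bounds hold in every dimension $n\ge4$ and at every level.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The quantum unique ergodicity (QUE) conjecture of Rudnick and Sarnak \cite{RS} predicts that, in negative curvature, the mass of a Laplace eigenfunction equidistributes as its eigenvalue grows. For Hecke--Maass forms on congruence surfaces this is a theorem of Lindenstrauss \cite{Lin} and Soundararajan \cite{Sou}. Logarithmic rates on the modular surface were found recently by Huang, Thorner and Zenz (see \cite{Huang,Zenz}). Shem-Tov and Silberman settled the case of Hecke--Maass forms in dimension $3$ \cite{SS3}, and described their possible limits in dimension $4$ \cite{SS4}.

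Building on \cite{SS4} and on their non-escape of mass theorem \cite{FS1}, de Faveri and Shem-Tov \cite{FS} proved QUE for the Pitale lifts \cite{Pit} on a quotient of $\HH^4$. They also announced work with Marshall on general Hecke--Maass forms in this dimension. Their proof combines measure rigidity with amplification, so it gives no rate and it needs Hecke eigenforms. For the holomorphic analogue, the Saito--Kurokawa lifts, see the work of J\"a\"asaari, Lester and Saha \cite{JLS} under GRH.

The conjecture itself makes no mention of Hecke operators, and the gap between the two settings is visible for quasimodes. On a compact congruence surface, joint $o(1)$-quasimodes of the Laplacian and of one Hecke operator equidistribute \cite{BL}. Without the Hecke operator, equidistribution can fail even for spectral parameters in a window $[T,T+\eps/\log T]$; see \cite{Br,ES}.

\begin{question}\label{q}
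Do arbitrary linear combinations of lifts equidistribute, and how far apart may their spectral parameters be?
\end{question}

\subsection{Beyond Hecke eigenforms: quasimodes of lifts}

We answer Question \ref{q}. For lifts the threshold is a window of constant width, rather than of logarithmic width. The reason is that an inequality relates the two sides of the theta correspondence. A lift of frequency $T$ can fail to equidistribute only if the forms on $\HH^2$ from which it comes carry mass at height about $T$ in the cusp. A wave leaves that height in bounded time, so a good quasimode has little mass there.

\subsection{Statement of results}

Let $V$ be a quadratic space over $\Q$ of signature $(n,1)$, where $n\ge4$. Put $G=\OO(V)$, fix a compact open subgroup $K_f\subset G(\A_f)$, and let
\[
X=G(\Q)\backslash G(\A)/K_f\,\SO(n).
\]
This is a finite union of non-compact congruence quotients of $\HH^n$, and we give it the uniform probability measure. The main example is the space $X_0=\Gamma\backslash\HH^4$ of \cite{FS}, where $\Gamma=\mathrm{SV}_2(\Z)$ acts through the group generated by the integral translations and $z\mapsto-\bar z/|z|^2$. Implied constants may depend on $X$.

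An eigenfunction on $X$ has \emph{parameter} $r$ if its eigenvalue is $(n-1)^2/4+r^2$. Let $\sL\subset L^2(X)$ be the closed span of the theta lifts $\theta(\pi)$ of cuspidal representations $\pi$ of $\Mp_2$, as in Definition \ref{def:lifts}. For $X=X_0$ it contains the Pitale lifts. Let $\sL[T,T+w]$ be the part of $\sL$ with parameters in $[T,T+w]$. For a unit vector $\psi$ and a function $F$ with bounded derivatives, not necessarily of compact support, put
\[
\cD(\psi,F)=\int_XF|\psi|^2-\int_XF.
\]

\begin{theorem}[QUE for the space of lifts]\label{thm:main}
For every $\eps>0$ there is $k$ such that, for all $T\ge2$, all $0\le w\le1$ and every unit vector $\psi\in\sL[T,T+w]$,
\[
\cD(\psi,F)\ll_\eps\Big(w+\frac1{\log T}\Big)^{1-\eps}\|F\|_{C^k}.
\]
\end{theorem}

The case $w=0$ is the conjecture of Rudnick and Sarnak for all Laplace eigenfunctions in $\sL$, whatever the multiplicities. The exponent of $w$ cannot exceed $1$.

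\begin{theorem}[Sharpness]\label{thm:sharp}
Let $X=X_0$. There are a cusp form $F$ and $c>0$ with the following property. For every $0<w\le1$ and every $T\ge T_0(w)$, some unit vector $\psi\in\sL[T,T+w]$ satisfies $\cD(\psi,F)\ge cw$.
\end{theorem}

\begin{corollary}[The threshold]\label{cor}
Let $\psi_j\in\sL$ be unit vectors with $\|(\Delta+\lambda_j)\psi_j\|_2=o(\sqrt{\lambda_j})$, where $\lambda_j\to\infty$. Then the measures $|\psi_j|^2$ converge weak-$*$ to the uniform probability measure. On $X_0$, the bound $o(\sqrt{\lambda_j})$ cannot be replaced by $\eps\sqrt{\lambda_j}$ for any $\eps>0$.
\end{corollary}

In the setting of \cite{FS} the same method gives a polynomial rate.

\begin{theorem}[Power saving]\label{thm:power}
There are $\delta>0$ and $k$ such that every Pitale lift $\psi$ of norm $1$ and parameter $r$ satisfies $\cD(\psi,F)\ll r^{-\delta}\|F\|_{C^k}$. The same holds on any $X$ for the unit vectors of $\sL$ that lie in a single $\theta(\pi)$.
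\end{theorem}

Our value of $\delta$ is small, and we have not computed it. We do not know whether the $\eps$ or the term $1/\log T$ can be removed from Theorem \ref{thm:main}. Theorem \ref{thm:sharp} concerns $\sL$, which may be larger than the span of the Pitale lifts. We prove nothing about forms orthogonal to $\sL$.

Theorems \ref{thm:main} and \ref{thm:power} come from one inequality. For an even lattice $L\subset V$, a function $f:\Mp_2(\R)\to\C[L^*/L]$ is \emph{of type $L$} if it transforms on the left under $\Mp_2(\Z)$ by the Weil representation $\varrho$ of $L$. If $f$ has weight $\kappa$ we view it as a function on $\HH^2$. It has \emph{parameter} $r$ if its Laplace eigenvalue is $(1+r^2)/4$.

\begin{theorem}[Transfer]\label{thm:transfer}
There are an even lattice $L\subset V$ and $\eta>0$ with the following property. Let $T\ge2$, $0\le w\le1$ and $\fm>0$. Suppose that every cusp form $f$ of type $L$ and of any weight $\kappa$, with parameters in $[T,T+w]$, satisfies
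\begin{equation}\label{eq:cusp}
\int_Y^{2Y}\!\!\int_0^1|f(x+iy)|^2\,\frac{dx\,dy}{y^2}\le\fm\Big(1+\frac{|\kappa|}T\Big)^4\|f\|_2^2\qquad\text{for all }Y\ge\sqrt T.
\end{equation}
Then every unit vector $\psi\in\sL[T,T+w]$ satisfies, with $k=k(\eps)$,
\[
\cD(\psi,F)\ll_\eps(T^{-\eta}+w+\fm)^{1-\eps}\|F\|_{C^k}.
\]
If $\psi\in\theta(\pi)$, then \eqref{eq:cusp} is needed only for those $f$ whose components lie in $\pi$.
\end{theorem}

\subsection{Sketch of the proof}

\subsubsection{A period on $\Sp_4$}
By the seesaw identity, $\int F|\psi|^2$ is a period over $H=\SL_2\times\SL_2$ of the theta lift $\Phi$ of $F$ to $\Mp_4$. For $F=1$ this is the starting point of the Rallis inner product formula. Seesaw identities were applied to quantum variance by Nelson \cite{Nel}. We replace $|\psi|^2$ by an average over nearby $K$-types. The period then becomes the pairing of a test vector with one \emph{fixed} function $\Phi$, restricted to a translate $Hb_T$.

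\subsubsection{The bulk and the cusp}
There are about $T^2$ lifts among the $T^n$ forms of frequency $T$. This suggests that Cauchy--Schwarz should bound the contribution of the bounded part of $\Phi$ by $T^{(4-n)/2}$, which just fails for $n=4$. We gain a further power of $T$ from two facts. The translates $Hb_T$ equidistribute, and along them the Casimir operator degenerates to an operator with no nonzero eigenvalues. This step is in the spirit of Venkatesh \cite{Ven} and of Nelson and Venkatesh \cite{NV}. The unbounded part of $\Phi$ unfolds, and the Weil bound reduces it to the left side of \eqref{eq:cusp}.

\section{Reduction to the transfer theorem}

Let $N$ be a multiple of $4$ and of the level of $L$. In this section $f$ is as in Theorem \ref{thm:transfer}, with $\|f\|_2=1$, and $R=T+|\kappa|$. The first derivatives of $f$ have $L^2$-norm $O(R)$. Write
\[
f(x+iy)=y^{1/2}\sum_{0\ne l\in N^{-1}\Z}u_l(\log y)e(lx).
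\]
With norms taken in $L^2(0,\infty)$, we then have
\begin{equation}\label{eq:modes}
\sum_l\|u_l\|^2\ll1,\qquad\sum_l\big(\|u_l'\|^2+l^2\|u_l\|^2\big)\ll R^2.
\end{equation}

\begin{lemma}[Quasimodes in the cusp]\label{lem:quasi}
The bound \eqref{eq:cusp} holds with $\fm\ll w+1/\log T$.
\end{lemma}

\begin{proof}
Separation of variables gives $u_l''+P_lu_l=v_l$, where
\[
P_l(s)=T^2/4+\kappa z-z^2,\qquad z=2\pi le^s,\qquad\sum_l\|v_l\|^2\ll w^2T^2.
\]
Fix $l$ and drop it from the notation. The function $P$ increases on a possibly empty half-line and decreases afterwards. Where $P<T^2/8$ we have $P'=\kappa z-2z^2<-T^2/8$. Put
\[
P_*(s)=\sup_{s'\le s}P(s')\in[T^2/4,R^2/4],\qquad E=\frac{|u'|^2+P|u|^2}{P_*}.
\]
On the first half-line $P_*=P$, and afterwards $P_*$ is constant. Differentiating in each range gives
\[
E'\le8T^{-2}|v||u'|-\frac{T^2}{2R^2}|u|^2\,\mathbf 1_{P<T^2/8}.
\]
Also $E\le4T^{-2}|u'|^2+|u|^2$, and $E(s)\to0$ as $s\to\infty$. Let $s_1=\frac12\log T$. Integrate the inequality starting from $s_0$, and average over $s_0\in[0,s_1]$. We obtain
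\[
\sup_{s\ge s_1}E(s)+\frac{T^2}{R^2}\int_{s_1}^\infty|u|^2\,\mathbf 1_{P<T^2/8}\ll\beta_l:=\frac{T^{-2}\|u'\|^2+\|u\|^2}{\log T}+\frac{\|v\|\|u'\|}{T^2}.
\]
Where $P\ge T^2/8$ we have $|u|^2\le2(R/T)^2E$. Hence the integral of $|u|^2$ over any unit interval in $[s_1,\infty)$ is $O((R/T)^2\beta_l)$. Finally $\sum_l\beta_l\ll(R/T)^2(w+1/\log T)$ by \eqref{eq:modes}.
\end{proof}

The next lemma is a simple form of Soundararajan's argument \cite{Sou}.

\begin{lemma}[Hecke eigenforms in the cusp]\label{lem:hecke}
If the components of $f$ lie in an irreducible cuspidal representation, then \eqref{eq:cusp} holds with $\fm\ll T^{-1/9}$.
\end{lemma}

\begin{proof}
The modes with $|l|>T^2$ contribute $O(R^2/T^4)$ by \eqref{eq:modes}. For a prime $p\nmid N^2l$, the Hecke relations give
\[
|u_{lp^{2j}}(s-2j\log p)|=|\lambda_j|\,|u_l(s)|\qquad(j=1,2).
\]
Here $\lambda_2=\lambda_1^2\pm p^{-1/2}\lambda_1-1$ in half-integral weight, and $\lambda_2=\lambda_1^2-\lambda_1-1$ in integral weight. In both cases $|\lambda_1|+|\lambda_2|\gg1$, so
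\[
\int_{\frac12\log T}^\infty|u_l|^2\ll\|u_{lp^2}\|^2+\|u_{lp^4}\|^2\qquad\text{if }\tfrac12T^{1/8}\le p\le T^{1/8}.
\]
Sum over these $p$ and over $|l|\le T^2$. Each $l$ excludes $O(1)$ primes, and each index occurs $O(1)$ times on the right. By \eqref{eq:modes}, these modes contribute $O(T^{-1/8}\log T)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:power} and of Corollary \ref{cor}]
Theorem \ref{thm:main} follows from Theorem \ref{thm:transfer} and Lemma \ref{lem:quasi}. For Theorem \ref{thm:power}, take $w=0$ and use Lemma \ref{lem:hecke}, together with Proposition \ref{prop:pitale} below.

In Corollary \ref{cor}, the spectral theorem shows that $\psi_j$ is within $o(1)$ of a unit vector in $\sL[T_j,T_j+w_j]$, for some $T_j\to\infty$ and $w_j\to0$. So Theorem \ref{thm:main} applies. The last assertion follows from Theorem \ref{thm:sharp}, which is proved in Section \ref{sec:sharp}.
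\end{proof}

\section{Preliminaries}

\subsection{Theta lifts}

Put $m=n+1$, and give $[G]=G(\Q)\backslash G(\A)$ its probability measure. Write $V_\R=\R^n\oplus\R$, with quadratic form $Q(v)=\frac12(|v_+|^2-v_-^2)$. Let
\[
\uu(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\qquad\be=(0,1).
\]
Matrices act on row vectors from the right, and we suppress metaplectic covers where no confusion can arise. The Weil representation $\omega$ on $\cS(V_\R)$ satisfies $\omega(\uu(x))\varphi=e(xQ)\varphi$ and $\omega(a(t))\varphi(v)=t^{m/2}\varphi(tv)$ for $t>0$.

For $g\in G(\A)$ put $L_g^*=g_\infty^{-1}(V\cap g_f\widehat L^*)$. Each $v\in L^*_g$ determines a class in $L^*/L$, and hence a basis vector $\mathfrak e_v$ of $\C[L^*/L]$. The theta kernel and the lift of a cusp form $f$ of type $L$ are
\[
\theta(g,h;\varphi)=\sum_{v\in L_g^*}\omega(h)\varphi(v)\,\mathfrak e_v,\qquad
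\theta(\varphi,f)(g)=\int_{\SL_2(\Z)\backslash\SL_2(\R)}\langle\theta(g,h;\varphi),f(h)\rangle\,dh.
\]
For a cuspidal representation $\pi$ of $\Mp_2(\A)$, let $\theta(\pi)$ be the span of these lifts, over all $L$, all $\varphi$ and all $f$ with components in $\pi$. Let $I(r)$ be the principal series of $\Mp_2(\R)$ with parameter $r$ and weights $\kappa\in\frac{n-1}2+2\Z$. These are the weights of the even Hermite functions. From now on $\kappa$ runs over this set.

\begin{definition}[The space of lifts]\label{def:lifts}
Let $\pi$ run over the irreducible cuspidal representations with $\pi_\infty\simeq I(r)$ for some $r\ge1$. Then $\sL$ is the closed span of the $K_f\,\SO(n)$-fixed vectors in the spaces $\theta(\pi)$.
\end{definition}

These vectors have parameter $r$. They are cuspidal by the tower property \cite{Ral}, because $I(r)$ does not occur in the Weil representation of a definite space.

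\begin{proposition}\label{prop:pitale}
Each Pitale lift belongs to $\sL$ and lies in a single $\theta(\pi)$.
\end{proposition}

\subsection{Preimages of a lift}

Let $J(r)$ be the representation of $G(\R)$ on even functions on the cone $Q=0$ that are homogeneous of degree $-\frac{n-1}2+ir$. It is the spherical principal series with parameter $r$. Restriction to the vectors $(\sigma,1)$ identifies it with $L^2(S^{n-1})$. The map
\[
\cR_r\varphi(\sigma)=\int_{\R^\times}\varphi(t\sigma,t)\,|t|^{\frac{n-1}2-ir}\,\frac{dt}{|t|}
\]
intertwines $\cS(V_\R)$ with $J(r)$. For $\psi_r\in\sL$ of parameter $r$, let $\iota_r:J(r)\to L^2([G])$ be the intertwining map with $\iota_r(1)=\psi_r$. It is $\|\psi_r\|_2$ times an isometry.

\begin{proposition}[Bounded preimages]\label{prop:pre}
There is an even lattice $L$, depending only on $X$, with the following property. For each $\psi_r$ there are cusp forms $f_{r,\kappa}$ of type $L$, weight $\kappa$ and parameter $r$ such that $\|f_{r,\kappa}\|_2\ll\|\psi_r\|_2$ and
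\[
\theta(\varphi,f_{r,\kappa})=\iota_r\cR_r\varphi\qquad\text{for all $\varphi$ of weight $\kappa$}.
\]
If $\psi_r\in\theta(\pi)$, then the components of $f_{r,\kappa}$ lie in $\pi$.
\end{proposition}

Both propositions are proved in Appendix \ref{app}. We fix this lattice $L$.

\subsection{Doubling}

Give $\R^4=\R^2\oplus\R^2$ the symplectic form $\bp_1\wedge\bp_1'-\bp_2\wedge\bp_2'$, so that $H=\SL_2\times\SL_2\subset\Sp_4$. Give $[H]=H(\Z)\backslash H(\R)$ and $\mathcal Y=\Sp_4(\Z)\backslash\Sp_4(\R)$ their probability measures. The representation $\omega\otimes\bar\omega$ extends to the Weil representation $\omega_2$ of $\Mp_4(\R)$ on $\cS(V_\R^2)$. For $\Sigma\in\cS(V_\R^2)$ put
\[
\Phi_\Sigma(z)=\int_{[G]}F(g)\sum_{v,v'\in L_g^*}\omega_2(z)\Sigma(v,v')\,\mathfrak e_v\otimes\bar{\mathfrak e}_{v'}\,dg.
\]
The estimates of Section \ref{sec:trunc} show that this converges absolutely and has polynomial growth. It transforms under $\Mp_4(\Z)$ by a unitary representation $\varrho_2$. Fubini's theorem gives the seesaw identity
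\begin{equation}\label{eq:seesaw}
\int_{[G]}F\,|\theta(\varphi,f)|^2=\langle\Phi_{\varphi\otimes\bar\varphi},f\otimes\bar f\rangle_{[H]}.
\end{equation}

Let $b_T\in\Sp_4(\R)$ multiply $\bp_1\pm\bp_2$ by $T^{\mp1/2}$, and write $\Psi^T(h)=\Psi(hb_T)$. The operator $\omega_2(b_T)$ is the substitution that multiplies $v\pm v'$ by $T^{\mp1/2}$. Let $\mathfrak g_+,\mathfrak g_0,\mathfrak g_-$ be the eigenspaces of $\mathrm{Ad}(b_T^{-1})$ on $\mathfrak{sp}_4$, with eigenvalues $T,1,T^{-1}$. In the coordinates $\bp_1\pm\bp_2$, an element $(D,0)$ of $\mathfrak h$ becomes $\frac12\left(\begin{smallmatrix}D&D\\D&D\end{smallmatrix}\right)$. So the first factor $\mathfrak{sl}_2$ projects bijectively onto the abelian algebra $\mathfrak g_+$.

Let $\bq_1,\bq_2\in\R^2$, and let $h=\tau I+h_0\in\SL_2(\R)$ with $h_0$ of trace zero. Computing minors in the same coordinates, we find for $T\ge1$ that
\begin{align}
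\covol\big((\Z\bq_1\oplus\Z\bq_2)b_T\big)&\asymp|\bq_1||\bq_2|+T|\bq_1\wedge\bq_2|,\label{eq:cov1}\\
\covol\big(\{(\bq,\bq h):\bq\in\Z^2\}b_T\big)&\asymp T^{-1}|1+\tau|+T|1-\tau|+\|h_0\|.\label{eq:cov2}
\end{align}
Finally, let $\alpha(z)$ be the maximum of $\covol(\Lambda z)^{-1}$ over the Lagrangian sublattices $\Lambda\subset\Z^4$.

\section{Truncation of the theta function}\label{sec:trunc}

In Sections \ref{sec:trunc}--\ref{sec:bulk}, the function $F$ is real, $|F|\le1$ and $\int F=0$. We write $\Phi=\Phi_\Sigma$. The implied constants in estimates for $\Phi$ are bounded by continuous seminorms of $\Sigma$.

Let $\bp_0=(\be,0)$, and let $\Phi_{\bp_0}$ be the part of $\Phi$ with $v=0$. It transforms like $\Phi$ under the stabilizer of $\pm\bp_0$ in $\Mp_4(\Z)$, and it is left invariant under the real unipotent radical of the stabilizer. For a primitive vector $\bp=\bp_0\gamma$ we may therefore define $\Phi_\bp(z)=\varrho_2(\gamma)^{-1}\Phi_{\bp_0}(\gamma z)$.

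Modulo that unipotent radical, write $\gamma z=(a(t),h')k$ with $k$ in the maximal compact subgroup. Then $t=|\bp z|^{-1}$, and $\Z^2h'$ is isometric to the lattice $(\bp^\perp\cap\Z^4)z$ taken modulo $\R\bp z$. Moreover
\begin{equation}\label{eq:klingen}
\Phi_\bp(z)=|\bp z|^{-m/2}\varrho_2(\gamma)^{-1}\big(\mathfrak e_0\otimes\overline{\cF(h')}\big),\qquad\cF(h')=\int_{[G]}F(g)\theta(g,h';\varphi)\,dg,
\end{equation}
where $\bar\varphi=\omega_2(k)\Sigma(0,\cdot)$ stays in a bounded subset of $\cS(V_\R)$.

Fix an even smooth function $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For large $U$ define
\[
\Phi^\sharp(z)=\sum_{\pm\bp\ \mathrm{primitive}}\chi(U|\bp z|)\,\Phi_\bp(z),\qquad\Phi^\flat=\Phi-\Phi^\sharp.
\]

\begin{lemma}[Growth]\label{lem:growth}
Every derivative of $\cF$ is bounded. Every derivative of $\Phi^\flat$ is $O(U^{m/2}+\alpha(z))$.
\end{lemma}

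\begin{proof}
Right derivatives only change $\varphi$, $\Sigma$ and the cutoffs, so it suffices to bound the functions themselves. By reduction theory there is a height $\mathsf h\ge1$ on $[G]$, with $\vol\{\mathsf h>Y\}\ll Y^{1-n}$, such that $L_g^*$ has successive minima $\asymp\mathsf h^{-1},1,\dots,1,\mathsf h$. For $t\gg1$ this gives
\[
\sum_{0\ne v\in L_g^*}(1+t|v|)^{-m-1}\ll\min\big(\mathsf h/t,(\mathsf h/t)^n\big).
\]
The term $v=0$ does not contribute to $\cF$, since $\int F=0$. So at $a(t)$ times a bounded element we have $\cF\ll t^{m/2}t^{1-n}=t^{(3-n)/2}$. It follows that for every primitive vector $\bq$ of $\Z^2h'$,
\begin{equation}\label{eq:Fdecay}
\cF(h')\ll\min\big(1,|\bq|^{(n-3)/2}\big).
\end{equation}

We may assume that $z$ is $(a(t_1),a(t_2))$ times a bounded element, with $t_1\gg t_2\gg1$. The lattice $\Lambda_0=\Z\be\oplus\Z\be$ shows that $\alpha(z)\gg t_1t_2$. Since $n>3$,
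\begin{align*}
\Phi(z)-\Phi_{\bp_0}(z)&\ll(t_1t_2)^{m/2}\int_{[G]}\min\big(\mathsf h/t_1,(\mathsf h/t_1)^n\big)(1+\mathsf h/t_2)\,dg\\
&\ll(t_1t_2)^{m/2}\,t_1^{2-n}t_2^{-1}\ll t_1t_2.
\end{align*}
By \eqref{eq:klingen}, $(1-\chi(U|\bp_0z|))\Phi_{\bp_0}(z)\ll U^{m/2}$.

The other vectors $\bp$ that occur in $\Phi^\sharp$ lie in $\Lambda_0$, because $U$ is large. They satisfy $|\bp z|\gg1/t_2$, and $O(t_1t_2Y^2)$ of them have $|\bp z|\le Y$. Apply \eqref{eq:Fdecay} to a generator of $\Lambda_0z/\Z\bp z$, which has length $\asymp(t_1t_2|\bp z|)^{-1}$. These vectors contribute
\[
\ll(t_1t_2)^{(3-n)/2}\sum_\bp|\bp z|^{1-n}\ll(t_1t_2)^{(5-n)/2}\,t_2^{n-3}\ll t_1t_2.\qedhere
\]
\end{proof}

\section{Contribution of the cusp}

\begin{lemma}[Fourier coefficients]\label{lem:weil}
Let $\cF$ be a function of type $L$ with bounded derivatives. Let $0<\vartheta<1/4$ and $M\ge0$. For $0\neq l\in N^{-1}\Z$ and $y=|\be h|^{-2}$,
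\[
\int_0^N\cF(\uu(x)h)e(-lx)\,dx\ll y^\vartheta(1+|l|y)^{-M}\|\cF\|_{C^k},\qquad k=k(M).
\]
\end{lemma}

\begin{proof}
Each integration by parts gains a factor $(|l|y)^{-1}$. So it suffices to prove the bound $|l|^\eps y^{1/4-\eps}$ for $h=a(\sqrt y)$ and small $y$. Put
\[
\cF^0(h)=\cF(h)\,\chi(|\be h|/2)\Big/\sum_{\pm\bq\in\Z^2\ \mathrm{primitive}}\chi(|\bq h|/2).
\]
The denominator is at least $1$ and has $O(1)$ nonzero terms. Thus $\cF^0$ has bounded derivatives and is supported where $|\be h|\le4$. Also $\cF(h)=\sum_\gamma\varrho(\gamma)^{-1}\cF^0(\gamma h)$, with $\gamma$ taken modulo the stabilizer of $\pm\be$. Expand $\cF^0=\sum_{l'}\cF^0_{l'}$ in a Fourier series along $\uu(x)$. Then $\sum_{l'}\|\cF^0_{l'}\|_\infty\ll1$.

Consider the matrices $\gamma=\left(\begin{smallmatrix}a&*\\c&d\end{smallmatrix}\right)$ with given $c>0$, and a given $l'$. After unfolding, they contribute an integral of $\cF^0_{l'}$ over $c^2(x^2+y^2)\ll y$, multiplied by a constant and by
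\[
\sum_{\substack{a,d\bmod Nc\\ ad\equiv1\ (c)}}\varrho(\gamma)^{-1}e\Big(\frac{l'a+ld}c\Big).
\]
Write $c=c_1c_2$, with $c_1\mid N^\infty$ and $(c_2,N)=1$. The entries of $\varrho(\gamma)$ are Gauss sums \cite[Proposition 1.6]{Shi}. Factoring them shows that, for fixed $c$, the matrix $\big(\frac d{c_2}\big)^m\varrho(\gamma)$ depends only on $a,d\bmod Nc_1$. So the sum splits into $O(c_1)$ Kloosterman or Sali\'e sums modulo $c_2$. By the Weil bound, the total is
\[
\ll y^{1/2}\sum_{c_1c_2\ll y^{-1/2}}c_2^{-1/2+\eps}(Nl,c_2)^{1/2}\ll|l|^\eps y^{1/4-\eps}.\qedhere
\]
\end{proof}

\begin{proposition}[Unfolding]\label{prop:unfold}
Let $f$ be a cusp form of type $L$ and of any weight, and put $W(y)=\int_0^1|f(x+iy)|^2dx$. For $0<\vartheta<1/4$ and some absolute $c>0$,
\[
\langle(\Phi^\sharp)^T,f\otimes\bar f\rangle_{[H]}\ll T^{\frac{n-5}2}\int_{cU^2/T}^\infty\min\Big(\Big(\frac yT\Big)^{\frac14+\vartheta},\frac Ty\Big)W(y)\,\frac{dy}{y^2}.
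\]
\end{proposition}

\begin{proof}
Since $f$ decays rapidly, we may unfold the sum over each $H(\Z)$-orbit of primitive vectors. The orbits of $(\be,0)$ and $(0,\be)$ contribute zero. Indeed, $\Phi_\bp$ is then invariant under $\uu(\R)$ in one factor, and $f$ is cuspidal.

The other orbits are represented by $\bp=(d_1\be,d_2\be)$ with $d_1,d_2\ge1$ coprime, and the stabilizer is $\uu(\Z)^2$. Let $\bq$ generate $\Lambda_0/\Z\bp$. Modulo $\bp$ we have $(\be,0)\equiv\pm d_2\bq$ and $(0,\be)\equiv\mp d_1\bq$. So $(\uu(x_1),\uu(x_2))$ acts on $h'$ in \eqref{eq:klingen} as $\uu(\pm(d_2^2x_1-d_1^2x_2))$. Integration over $x_1,x_2$ therefore pairs the $l$-th Fourier coefficient of $\cF$ with the coefficients of $f$ of indices $ld_2^2$ and $ld_1^2$, up to sign. The term $l=0$ vanishes.

Put $\bq_i=\be h_i$, $y_i=|\bq_i|^{-2}$ and $z=(h_1,h_2)b_T$. The remaining measure is a constant times $d\bq_1\,d\bq_2$. Let $\ell$ be the length of $\bq z$ modulo $\R\bp z$. Fix $\beta$ with $\frac12<\beta<1-2\vartheta$. By Lemma \ref{lem:weil} and Parseval's identity, the orbit contributes
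\[
\ll\iint_{|\bp z|\le2/U}|\bp z|^{-\frac m2}\,\ell^{-2\vartheta}(1+\ell^{-2})^{-n}\Big[\Big(\frac{d_2}{d_1}\Big)^\beta W(y_1)+\Big(\frac{d_1}{d_2}\Big)^\beta W(y_2)\Big]d\bq_1\,d\bq_2.
\]
By symmetry it suffices to treat the term with $W(y_1)$.

Define $\xi,\xi'\in\R^2$ by $d_1\bq_1=T^{1/2}\xi$ and $d_2\bq_2-d_1\bq_1=T^{-1/2}\xi'$. Then $|\bp z|\asymp|\xi|+|\xi'|$ and $|\xi|=d_1(Ty_1)^{-1/2}$, so $y_1\gg U^2/T$. We have $\ell\le|(\bq_1,0)b_T|\le(T/y_1)^{1/2}$. In the other direction, \eqref{eq:cov1} gives
\[
\ell=\frac{\covol(\Lambda_0z)}{|\bp z|}\gg\frac{T|\xi\wedge\xi'|}{d_1d_2(|\xi|+|\xi'|)}.
\]
Since $m>4$ and $2\vartheta<1$, it follows that
\begin{align*}
\int|\bp z|^{-\frac m2}\ell^{-2\vartheta}\,d\bq_2&\ll\frac1{Td_2^2}\Big(\frac{d_1d_2}T\Big)^{2\vartheta}\int\frac{(|\xi|+|\xi'|)^{2\vartheta-m/2}}{|\xi\wedge\xi'|^{2\vartheta}}\,d\xi'\\
&\ll\frac1{Td_2^2}\Big(\frac{d_1d_2}T\Big)^{2\vartheta}|\xi|^{2-\frac m2-2\vartheta}
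=d_1^{2-\frac m2}d_2^{2\vartheta-2}\,T^{\frac{n-5}2}\Big(\frac{y_1}T\Big)^{\frac{n-3}4+\vartheta}.
\end{align*}
Multiply by $(d_2/d_1)^\beta(1+y_1/T)^{-n}W(y_1)$ and integrate over $\bq_1$. The sums over $d_1$ and $d_2$ converge by the choice of $\beta$.
\end{proof}

\section{Contribution of the bulk}\label{sec:bulk}

\subsection{Bounded functions}

The first lemma is the usual thickening argument, as in \cite{EM}.

\begin{lemma}[Translates of $H$]\label{lem:equi}
There are $\delta_0>0$ and $k$ such that $\int_{[H]}\Psi^T=\int_{\mathcal Y}\Psi+O(T^{-\delta_0}\|\Psi\|_{C^k})$ for all functions $\Psi$ on $\mathcal Y$.
\end{lemma}

\begin{proof}
We have $\mathfrak{sp}_4=\mathfrak h+\mathfrak g_0+\mathfrak g_-$. So an element $x$ within $\rho$ of the identity equals $h'\exp D$, with $h'\in H(\R)$ and $D\in\mathfrak g_0+\mathfrak g_-$ of size $O(\rho)$. Since $\mathrm{Ad}(b_T^{-1})$ does not expand $D$, replacing $hb_T$ by $hxb_T$ changes the integral by $O(\rho\|\Psi\|_{C^1})$. Average over $x$ against a bump function, and cut $h$ off smoothly at height $1/\rho$. The cutoff costs a further $O(\rho\|\Psi\|_\infty)$.

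The result is the pairing of $\Psi(\cdot\,b_T)$ with a smooth density on $\mathcal Y$, of mass $1+O(\rho)$ and with Sobolev norms $\rho^{-O(1)}$. Matrix coefficients on $L_0^2(\mathcal Y)$ decay polynomially \cite{Oh}. It remains to take for $\rho$ a small negative power of $T$.
\end{proof}

Let $\Omega$ be the Casimir operator of the first factor of $H$, normalized to act on $I(r)$ by $1+r^2$.

\begin{proposition}[A saving over Cauchy--Schwarz]\label{prop:bulk}
There are $\delta_1>0$ and $k$ with the following property. Let $\Psi$ on $\Mp_4(\R)$ and $\Xi$ on $H(\R)$ transform by $\varrho_2$, and suppose that $\|(\Omega-T^2)\Xi\|_2\ll T\|\Xi\|_2$. Then
\[
\langle\Psi^T,\Xi\rangle_{[H]}\ll T^{-\delta_1}\|\Psi\|_{C^k}\|\Xi\|_2.
\]
\end{proposition}

\begin{proof}
Normalize both norms to be $1$. We have
\begin{equation}\label{eq:casimir}
T^{-2}\mathrm{Ad}(b_T^{-1})\Omega=\square+T^{-1}D_T.
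\end{equation}
Here $\square$ is a real homogeneous quadratic polynomial in $\mathfrak g_+$, and $D_T$ has order $2$ and bounded coefficients. Apply the spectral theorem to the right action of $\exp\mathfrak g_+\simeq\R^3$ on $L^2(\mathcal Y,\varrho_2)$. Then $\square$ becomes multiplication by a real quadratic form $P(\xi)$.

Let $M$ be large, and let $\Pi$ be the spectral projection onto $|P-1|\le2/M$. Right translation by $b_t$ rescales $\square$ by $t^2$. Take $t_j=1+10j/M$ for $1\le j\le M^{2/3}$. The conjugates of $\Pi$ by the $b_{t_j}$ are mutually orthogonal, so $\|\Pi b_{t_j}\Psi\|_2\ll M^{-1/3}$ for some $j$. Also $\|b_{t_j}\Psi-\Psi\|_2\ll M^{-1/3}$. Hence $\|\Pi\Psi\|_2\ll M^{-1/3}$.

Let $\Psi_1$ be obtained from $\Psi$ by the multiplier
\[
\chi(|\xi|/M)\,\frac{1-\chi(M(P(\xi)-1))}{P(\xi)-1},
\]
and put $\Psi_0=\Psi-(\square-1)\Psi_1$. Then $\|\Psi_0\|_2\ll\|\Pi\Psi\|_2+M^{-1}\ll M^{-1/3}$. The multiplier acts by convolution along $\exp\mathfrak g_+$ with a function whose absolute moments are $M^{O(1)}$. The adjoint action of $\exp\mathfrak g_+$ is polynomial. So any fixed number of derivatives of $\Psi_0$ and $\Psi_1$ are bounded by $M^{O(1)}$, if $k$ is large enough.

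By \eqref{eq:casimir} and the hypothesis on $\Xi$, we have $\langle((\square-1)\Psi_1)^T,\Xi\rangle\ll M^{O(1)}/T$. Lemma \ref{lem:equi}, applied to $|\Psi_0|^2$, gives
\[
|\langle\Psi_0^T,\Xi\rangle|^2\le\int_{[H]}|\Psi_0^T|^2\ll M^{-2/3}+M^{O(1)}T^{-\delta_0}.
\]
Take for $M$ a small power of $T$.
\end{proof}

\subsection{Large values of $\alpha$}

For $h\in[H]$, let $y(h)$ be the larger of the heights of its two components in the standard fundamental domain.

\begin{lemma}[Non-divergence]\label{lem:tail}
For $R$ and $T$ large and any function $\Xi$ on $[H]$,
\[
\int_{\alpha^T>R}\alpha^T\,|\Xi|\ll(R^{-1/2}+T^{-1/3})\|\Xi\|_2+T^{-2}\|y\,\Xi\|_2.
\]
\end{lemma}

\begin{proof}
A rational Lagrangian is either a sum of two lines or the graph of some $\gamma\in\SL_2(\Q)$. So \eqref{eq:cov1} and \eqref{eq:cov2} give $\alpha^T\ll T+y$. The set $y>T^4$ has measure $O(T^{-4})$, and it accounts for the last term. On its complement we estimate the measure of $\{\alpha^T>R\}$.

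Suppose that $\gamma$ has denominator $d$. The integral points of its graph project to a sublattice of index $d$ in $\Z^2$. Write $h_1^{-1}\gamma h_2=\tau I+h_0$, so that $\tau^2+\det h_0=1$. By \eqref{eq:cov2}, a covolume below $1/R$ forces
\[
d\ll T/R,\qquad\|h_0\|\ll(dR)^{-1},\qquad|\det h_0|\ll(TdR)^{-1}.
\]
The last two conditions define a set of Haar measure $O(T^{-1}d^{-2}R^{-2})$. The matrices of denominator $d$ form $d^2\prod_{p\mid d}(1+1/p)$ cosets of $\SL_2(\Z)$. Summing over $d\ll T/R$ gives measure $O(R^{-3})$.

A sum of two lines gives primitive vectors $\bq_i\in\Z^2h_i$ with $|\bq_i|\ge T^{-2}$, for which \eqref{eq:cov1} is $O(1/R)$. By Siegel's mean value formula, this happens on a set of measure
\[
\ll\int_{T^{-2}\le|\bq_1|\le T^2}\frac{d\bq_1}{TR^2|\bq_1|^2}\ll\frac{\log T}{TR^2}.
\]
Summing over dyadic ranges, we find that the integral of $(\alpha^T)^2$ over $\{\alpha^T>R,\ y\le T^4\}$ is $O(R^{-1}+T^{-1}\log^2T)$. Now apply Cauchy--Schwarz.
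\end{proof}

\subsection{The period bound}

\begin{proposition}\label{prop:period}
There is $\eta>0$ with the following property. Let $f_\kappa$ be cusp forms of type $L$ and weight $\kappa$, with parameters in $[T,T+1]$ and $\|f_\kappa\|_2\ll1$, that satisfy \eqref{eq:cusp}. Put
\[
\Xi=\sum_\kappa c_\kappa\,f_\kappa\otimes\bar f_\kappa,\qquad c_\kappa=(1+\kappa^2/T^2)^{-3}.
\]
Then $\langle\Phi^T,\Xi\rangle_{[H]}\ll T^{(n-3)/2}(T^{-\eta}+\fm)$ for large $T$.
\end{proposition}

\begin{proof}
The summands are orthogonal, so $\|\Xi\|_2\ll T^{1/2}$. Since $f_\kappa$ has mean zero on closed horocycles, the Poincar\'e inequality gives $\|yf_\kappa\|_2\ll T+|\kappa|$. Hence $\|y\,\Xi\|_2\ll T^{3/2}$.

We may assume that $\delta_1\le1$. Take $U=T^{\delta_1/m}$ and $R=U^{m/2}$. Convolve the indicator of $\{\alpha\le R\}$ with a fixed bump function, and use this cutoff to split $\Phi^\flat$ in two. By Lemma \ref{lem:growth}, one part has $C^k$-norm $O(R)$. The other is $O(\alpha)$ and is supported where $\alpha\gg R$. Proposition \ref{prop:bulk} and Lemma \ref{lem:tail} give
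\[
\langle(\Phi^\flat)^T,\Xi\rangle\ll T^{1/2}\big(RT^{-\delta_1}+R^{-1/2}+T^{-1/3}\big)\ll T^{1/2-\delta_1/4}.
\]
This is acceptable because $n\ge4$.

For $\Phi^\sharp$, apply Proposition \ref{prop:unfold} to each $f_\kappa$, with $\vartheta=\frac14-\frac{\delta_1}{4m}$. By \eqref{eq:cusp}, the range $y\ge\sqrt T$ contributes $O(\fm(1+|\kappa|/T)^4)$ to the integral there. A strip $Y\le y\le2Y$ covers the modular surface $O(1+1/Y)$ times \cite[Lemma 2.10]{Iw}. So the remaining range contributes
\[
\ll T^{-1/8}+(U/T)^{\frac12+2\vartheta}\,T/U^2\ll T^{-1/8}+T^{-\delta_1/2m}.
\]
Finally, $\sum_\kappa c_\kappa(1+|\kappa|/T)^4\ll T$.
\end{proof}

\section{Proof of Theorem \ref{thm:transfer}}

We may assume that $T$ is large and that $F$ is real with $\int F=0$. Decompose $\psi=\sum_r\psi_r$ according to the parameter, and put $\iota=\sum_r\iota_r$. This is an $\SO(n)$-equivariant isometry from $L^2(S^{n-1})$ into $L^2([G])$. Let $\mathcal H_j$ be the space of spherical harmonics of degree $j$, and let $P_j$ be the projection onto it. By Schur's lemma, $\iota^*F\iota$ acts on $\mathcal H_j$ by a scalar $\mu_j(F)$. We have $|\mu_j(F)|\le\|F\|_\infty$ and $\mu_0(F)=\cD(\psi,F)$.

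\subsection{Comparison of $K$-types}

\begin{lemma}\label{lem:Ktypes}
For every $j\ge0$,
\[
\mu_j(F)-\mu_0(F)\ll(j/T)^2\Big(\max_{j'\le j}|\mu_{j'}(\Delta F)|+w\|F\|_{C^1}\Big).
\]
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_n$ be the standard boosts in $\mathfrak{so}(n,1)$, so that $\sum D_s^2F=\Delta F$. With a suitable choice of sign, $D_s$ acts on $J(r)$ as $D_s^0+ir\sigma_s$. Here $D_s^0$ is a real first-order operator independent of $r$, and $\sigma_s$ is a coordinate on the sphere. Write $\widetilde D_s=D_s^0+iT\sigma_s$ and $\iota_{(q)}=\sum_r(i(r-T))^q\iota_r$, so that $\|\iota_{(q)}\|\le w^q$. Then $D_s\iota_{(q)}=\iota_{(q)}\widetilde D_s+\iota_{(q+1)}\sigma_s$, and therefore
\[
[\widetilde D_s,\iota_{(q)}^*F\iota_{(q')}]=\iota_{(q)}^*(D_sF)\iota_{(q')}+\sigma_s\,\iota_{(q+1)}^*F\iota_{(q')}+\iota_{(q)}^*F\iota_{(q'+1)}\,\sigma_s.
\]
The operator $[\widetilde D_s,\sigma_s]$ is bounded independently of $T$. Applying the identity twice, we get in operator norm
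\[
\sum_s[\widetilde D_s,[\widetilde D_s,\iota^*F\iota]]=\iota^*(\Delta F)\iota+O(w\|F\|_{C^1}).
\]

The operator $\widetilde D_s$ is skew-adjoint and maps $\mathcal H_j$ into $\mathcal H_{j-1}\oplus\mathcal H_{j+1}$. Put $e_j=\sum_s\|P_{j+1}\widetilde D_sP_j\|_{\mathrm{HS}}^2$. The trace of the left side on $\mathcal H_0\oplus\dots\oplus\mathcal H_j$ telescopes, and gives
\[
2e_j\big(\mu_{j+1}(F)-\mu_j(F)\big)=\sum_{j'\le j}\dim\mathcal H_{j'}\,\big(\mu_{j'}(\Delta F)+O(w\|F\|_{C^1})\big).
\]
In a real basis, the imaginary part of $\widetilde D_s$ is $T\sigma_s$. So the Gegenbauer recurrence yields
\[
e_j\ge T^2\sum_s\|P_{j+1}\sigma_sP_j\|^2_{\mathrm{HS}}=T^2\,\frac{j+n-2}{2j+n-2}\,\dim\mathcal H_j.
\]
Since $\dim\mathcal H_j$ is increasing, the lemma follows by summing over $j$.
\end{proof}

\subsection{A Gaussian average}

For $A,B>0$ let $\Sigma_{A,B}(v,v')$ be the function
\[
\Big(\frac A2\Big)^{\frac n2}\Big(\frac B2\Big)^{\frac12}\exp\Big(-\frac\pi2\Big[\frac{|v_++v_+'|^2}A+A|v_+-v_+'|^2+\frac{(v_-+v_-')^2}B+B(v_--v_-')^2\Big]\Big).
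\]
Then $\Sigma_{A,B}=T^{m/2}\omega_2(b_T)\Sigma_{A/T,B/T}$. Let $\varphi$ run over an orthonormal basis of Hermite functions, of degrees $\nu_\pm$ in $v_\pm$. For $A,B>1$, Mehler's formula reads
\[
\Sigma_{A,B}=\sum_\varphi s_\varphi\,\varphi\otimes\bar\varphi,\qquad s_\varphi=\Big(\frac A{A+1}\Big)^n\frac B{B+1}\Big(\frac{A-1}{A+1}\Big)^{\nu_+}\Big(\frac{B-1}{B+1}\Big)^{\nu_-},
\]
with convergence in $\cS(V_\R^2)$. For a linear map $S$ write $\|S\|_{A,B}^2=\sum s_\varphi\|S\varphi\|_2^2$. We take
\[
A=T/Z^2,\qquad B=TZ^2,\qquad2\le Z\le T^{1/4}.
\]

\begin{lemma}\label{lem:gauss}
Uniformly in $Z$ and in $r\in[T,T+w]$, the following hold.
\begin{itemize}
\item[(a)] $\|\cR_T\|_{A,B}^2\asymp A^{n-1}$.
\item[(b)] $\|A^{i(r-T)/2}\cR_r-\cR_T\|_{A,B}^2\ll w^2A^{n-1}$.
\item[(c)] The probabilities $p_j=\|P_j\cR_T\|_{A,B}^2/\|\cR_T\|_{A,B}^2$ satisfy $\sum_jp_je^{j/A}\ll1$.
\end{itemize}
\end{lemma}

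\begin{proof}
Put $B'=A+B\asymp B$ and $A'=AB/B'\asymp A$. Up to a positive constant, $\|\cR_T\|_{A,B}^2$ equals
\[
A^{\frac n2}B^{\frac12}\iint_{\R^2}\exp\Big(-\frac\pi2\Big[\frac{(t+t')^2}{A'}+B'(t-t')^2\Big]\Big)|tt'|^{\frac{n-3}2}\Big|\frac{t'}t\Big|^{iT}dt\,dt'.
\]
The region $tt'<0$ contributes $O(A^{n/2}B^{1-n/2})=O(A)$, which is negligible. In the region $t,t'>0$ substitute $t,t'=\sqrt{A'}\,(x\pm y/\sqrt{AB})$. We obtain a factor $\asymp A^{n-1}$ times an integral that depends only on $T$. By dominated convergence, this integral tends to
\[
\int_0^\infty\!\!\int_\R x^{n-3}e^{-2\pi(x^2+y^2)}\cos(2\beta y/x)\,dy\,dx,\qquad\beta=T/\sqrt{AB}.
\]
The inner integral is positive, which proves (a). The same proof applies to the pair $(2A,B)$.

For (b), the integrand acquires a factor bounded by $w^2\,|\log(|t|/\sqrt A)\log(|t'|/\sqrt A)|$. Take absolute values and use the same substitution.

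For (c), note that the type $\mathcal H_j$ occurs only in Hermite degrees $\nu_+\ge j$. Moreover $e^{\nu_+/A}s_\varphi$ is at most the coefficient of $\varphi$ for the pair $(2A,B)$. So the sum in (c) is at most $\|\cR_T\|_{2A,B}^2/\|\cR_T\|_{A,B}^2\ll1$.
\end{proof}

\subsection{Conclusion}

Put $\mathcal E=T^{-\eta}+w+\fm$. With the forms of Proposition \ref{prop:pre}, define
\[
f_\kappa=\sum_rA^{-i(r-T)/2}f_{r,\kappa},\qquad S=\sum_rA^{i(r-T)/2}\iota_r\cR_r.
\]
Then $\|f_\kappa\|_2\ll1$ by orthogonality. For a Hermite function $\varphi$, the lift $\theta(\varphi,f_\kappa)$ equals $S\varphi$ if $\varphi$ has weight $\kappa$, and vanishes otherwise. Also $S\varphi=0$ for odd $\varphi$. So \eqref{eq:seesaw} gives
\[
\sum_\varphi s_\varphi\int F|S\varphi|^2=\sum_\kappa\langle\Phi_{\Sigma_{A,B}},f_\kappa\otimes\bar f_\kappa\rangle=T^{m/2}\langle\Phi_{\Sigma}^T,\Xi\rangle.
\]
Here $\Xi$ is as in Proposition \ref{prop:period}, and
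\[
\Sigma=\omega_2\big(\mathrm{Ad}(b_T^{-1})(1+\mathsf k^2/T^2)^3\big)\,\Sigma_{Z^{-2},Z^2},
\]
where $\mathsf k$ is the weight operator of the first factor of $H$. The differential operator in this formula has bounded coefficients. Hence each seminorm of $\Sigma$ is $Z^{O(1)}$. By Proposition \ref{prop:period}, the sum is $O(Z^{O(1)}T^{n-1}\mathcal E\|F\|_\infty)$.

The maps $\iota_r$ have orthogonal images, so Lemma \ref{lem:gauss}(b) gives $\|S-\iota\cR_T\|_{A,B}^2\ll w^2A^{n-1}$. Replace $S$ by $\iota\cR_T$ and divide by $\|\cR_T\|_{A,B}^2$. For some constant $C\ge1$ we obtain
\[
\sum_jp_j\,\mu_j(F)\ll Z^C\mathcal E\,\|F\|_\infty.
\]
By Lemma \ref{lem:gauss}(c), the indices $j>T/Z$ have total probability $O(e^{-Z})$. Put $\mu_*(F)=\max_{j\le T/Z}|\mu_j(F)|$. Lemma \ref{lem:Ktypes} now gives
\[
\mu_*(F)\ll(Z^C\mathcal E+e^{-Z})\|F\|_{C^1}+Z^{-2}\mu_*(\Delta F).
\]
The function $\Delta F$ also has mean zero, so we may iterate. After $q$ steps,
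\[
\cD(\psi,F)\ll_q(Z^C\mathcal E+Z^{-2q})\|F\|_{C^{2q}}.
\]
Take $Z=\mathcal E^{-\eps/C}$ and $q\ge C/\eps$. We have $Z\le T^{1/4}$ for small $\eps$, since $\mathcal E\ge T^{-\eta}$. If $Z<2$, then $\mathcal E\gg_\eps1$ and the theorem is trivial. This completes the proof.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

For $X_0$ we may take $V=\Q\oplus\Q^3\oplus\Q$ with $Q(x_1,\nu,x_2)=|\nu|^2-x_1x_2$. The group $\Gamma$ preserves $L_0=\Z^5$. A vector with $Q=-1$ and $x_1>0$ corresponds to the point $(\nu/x_1,1/x_1)\in\HH^4$. Let $z_0=(0,1)$. The first part of the next lemma uses the idea by which Rudnick and Sarnak \cite{RS} produced large values of eigenfunctions.

\begin{lemma}[A distinguished point]\label{lem:point}
A cusp form of parameter $r\ge1$ that is orthogonal to $\sL$ vanishes at $z_0$. The Eisenstein series of $X_0$ satisfies $E(z_0,\frac32+ir)\ll r^{5/4+\eps}$ for $r\ge1$.
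\end{lemma}

\begin{proof}
Consider the vectors in $L_0\setminus2L_0^*$ with $Q=-1$ and $x_1>0$. The first condition says that $x_1$ and $x_2$ are not both even. Every point of $\HH^4$ is $\Gamma$-equivalent to a point with $|z|\ge1$ and with horizontal coordinates in $[-\frac12,\frac12]$. Such a point has height at least $\frac12$, with equality only at the corners, where $x_1=x_2=2$. So our vectors correspond exactly to the orbit $\Gamma z_0$.

Lift the given cusp form to $\Mp_2$, using the indicator of $L_0\setminus2L_0^*$ and an even $\SO(4)$-invariant $\varphi$. The lift is cuspidal and has archimedean type $I(r)$. By adjointness it is orthogonal to every $\pi$ in Definition \ref{def:lifts}, so it vanishes. Its Fourier coefficient of index $-1$ is the value at $z_0$ times the spherical transform of $\varphi|_{Q=-1}$. We can choose $\varphi$ so that this transform is nonzero, and the first claim follows.

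The same reduction shows that $X_0$ has one cusp. Hence $E(z_0,s)=\sum(x_1+x_2)^{-s}$, summed over the primitive isotropic vectors of $L_0$ with $x_1+x_2>0$. The isotropic vectors with $x_1+x_2=k$ correspond to the integer solutions of $j^2+4|\nu|^2=k^2$. Jacobi's four-square theorem now gives
\[
E(z_0,s)=(2+6\cdot2^{-s}+16\cdot4^{-s})\,\frac{\zeta^{(2)}(s-1)\,\zeta^{(2)}(s-2)}{\zeta^{(2)}(2s-2)},
\]
where $\zeta^{(2)}$ is $\zeta$ without its Euler factor at $2$. The second claim follows from the convexity bound and the standard bound for $1/\zeta(1+it)$.
\end{proof}

For a Schwartz function $\phi$ on $\R$, let $\psi_{T,\phi}$ be obtained from the Dirac mass at $z_0$ by the spectral multiplier $T^{-3/2}\phi(r-T)\mathbf 1_{r\ge1}$. Put $\widehat\phi(s)=\int\phi(r)e^{irs}dr$. Let $F^\circ(s)$ be the mean of $F$ over the sphere of radius $|s|$ about $z_0$ in $\HH^4$.

\begin{lemma}[Spherical waves]\label{lem:wave}
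There is $c_0>0$ such that, for every bounded continuous $F$,
\[
\lim_{T\to\infty}\int_{X_0}F\,|\psi_{T,\phi}|^2=c_0\int_\R|\widehat\phi(s)|^2F^\circ(s)\,ds.
\]
\end{lemma}

\begin{proof}
The local Weyl bound on unit windows gives $\limsup_T\|\psi_{T,\phi}\|_2\ll\|\phi\|_{H^1}$. By density we may therefore assume that $\widehat\phi\in C_c^\infty(\R\setminus\{0\})$. Up to an error tending to zero, the multiplier is then $T^{-3/2}(\phi(r-T)+\phi(-r-T))$. This gives the locally finite sum $\sum_{z'\in\Gamma z_0}k_T(d(z,z'))$, where $k_T$ has fixed compact support. Spherical inversion and the asymptotics of the spherical function give, in $L^2(\HH^4)$ and for some $c_1\neq0$,
\[
k_T(s)=(\sinh s)^{-3/2}\big(c_1e^{iTs}\widehat\phi(s)+\bar c_1e^{-iTs}\widehat\phi(-s)\big)+o(1).
\]
Expand the square. Each cross term has a phase $\pm T(d(z,z')\pm d(z,z''))$ whose gradient is nonzero almost everywhere, so it tends to zero by the Riemann--Lebesgue lemma. The diagonal terms unfold to the stated integral.
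\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix a nonzero $\phi_0\ge0$ in $C_c^\infty(0,1)$, and let $\phi(r)=\phi_0(r/w)$. By Lemma \ref{lem:point}, the Eisenstein part of $\psi_{T,\phi}$ tends to zero, and its cuspidal part lies in $\sL[T,T+w]$. By Lemma \ref{lem:wave} with $F=1$, the norm of the cuspidal part has a positive limit. Let $\psi$ be its normalization.

In particular there is a real cusp form $F$, of some parameter $r_0\ge1$, with $F(z_0)=1$. It has mean zero, and $F^\circ$ is the spherical function
\[
F^\circ(s)=\frac2\pi\int_0^\pi(\cosh s+\cos u\,\sinh s)^{-\frac32-ir_0}\sin^2u\,du.
\]
This is integrable in $s$. The base of the power is $\sin u$ times a translate of $\cosh s$. So $\int_\R F^\circ$ is a product of two beta integrals, and equals $\frac2\pi|\mathrm B(\frac12,\frac34+\frac{ir_0}2)|^2>0$. By Lemma \ref{lem:wave},
\[
\lim_{T\to\infty}\frac{\cD(\psi,F)}w=\|\widehat\phi_0\|_2^{-2}\int_\R|\widehat\phi_0(ws)|^2F^\circ(s)\,ds.
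\]
The right side has a positive limit as $w\to0$. This proves the theorem for $w\le w_0$, say. For $w_0<w\le1$, use the window of width $w_0$.
\end{proof}

\appendix

\section{Properties of theta lifts}\label{app}

\subsection{The inner product formula}

Let $\pi$ be as in Definition \ref{def:lifts}. Since $V$ has Witt index $1$ and $m-1>3$, we are in Weil's convergent range. The Rallis inner product formula (see \cite{Li,GQT}) says that the inner product of theta lifts, as a form on $\omega\otimes\bar\pi$, is a fixed constant times $\prod_vZ_v$, where
\[
Z_v(\varphi\otimes\bar f,\varphi'\otimes\bar f')=\int_{\SL_2(\Q_v)}\langle\omega(h)\varphi,\varphi'\rangle\,\overline{\langle\pi_v(h)f,f'\rangle}\,dh.
\]
It also shows that orthogonal representations have orthogonal lifts. If $\theta(\pi)\neq0$, then each $Z_v$ is semidefinite. Moreover $\theta(\pi)$ is the tensor product of the quotients $\theta_v$ of $\omega_v\otimes\bar\pi_v$ by the radical of $Z_v$.

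For a character $\chi$ of $\Q_v^\times$, let $I(\chi)$ be the principal series of $\Mp_2(\Q_v)$, twisted by the same Weil index as $\omega$. By \cite{Wal} and \cite{KS}, each $\pi_p$ is either square-integrable or a direct summand of a unitarizable $I(\chi)$ with $|\chi|=|\cdot|^s$ and $0\le s\le7/32$.

For $f\in I(\chi)$ and $x$ in the cone $Q=0$, put
\[
\cR(\varphi\otimes\bar f)(x)=\int_{\uu(\Q_v)\backslash\SL_2(\Q_v)}\omega(h)\varphi(x)\,\overline{f(h)}\,dh.
\]
This belongs to the space $J(\chi)$ of functions on the cone that are homogeneous under $\bar\chi^{-1}|\cdot|^{1-m/2}$. For $f'\in I(\bar\chi^{-1})$, and with the natural pairings, we have
\begin{equation}\label{eq:radon}
\int\langle\omega(h)\varphi,\varphi'\rangle\,\overline{\langle hf,f'\rangle}\,dh=c_v\,\langle\cR(\varphi\otimes\bar f),\cR(\varphi'\otimes\bar f')\rangle,
\end{equation}
where $c_v>0$ does not depend on $\chi$. To see this, write $\langle hf,f'\rangle$ as an integral over the maximal compact subgroup and use Iwasawa coordinates for $h$. By Fourier inversion, the integral over $\uu(\Q_v)$ restricts the inner product on $V_v$ to the cone. Polar coordinates on the cone then give \eqref{eq:radon}.

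\begin{lemma}[Local preimages]\label{lem:local}
Fix a prime $p$ and a compact open subgroup $K_p\subset G(\Q_p)$. There is an even lattice $L_p$ with the following property, uniformly in $\pi$. Every $K_p$-fixed vector of $\theta_p$ is the image of an $\Mp_2(\Z_p)$-invariant tensor $\xi\in\C[L_p^*/L_p]\otimes\bar\pi_p$ with $\|\xi\|^2\ll|Z_p(\xi,\xi)|$.
\end{lemma}

\begin{proof}
Invariance can be arranged at the end by averaging.

Only finitely many square-integrable $\pi_p$ have $\theta_p^{K_p}\ne0$. Indeed, all but finitely many square-integrable representations are supercuspidal. A supercuspidal $\pi_p$ is determined by its first nonzero lift in the Witt tower, which is supercuspidal and appears in the supercuspidal support of $\theta_p$ \cite{Kud}. If $\theta_p^{K_p}\neq0$, this first lift has bounded level, and so belongs to a finite set. Each $\theta_p$ is admissible, so the lemma holds for these $\pi_p$.

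Now consider $I(\chi)$; direct summands are then handled by projection. By \eqref{eq:radon} we may assume that $J(\chi)^{K_p}\ne0$, which bounds the conductor of $\chi$. So $\chi$ ranges over finitely many circles and compact segments. On each of them $\dim J(\chi)^{K_p}$ is constant, and the inner product of $I(\chi)$ is given by a continuously varying isomorphism $I(\chi)\to I(\bar\chi^{-1})$.

Choose finitely many $K_p$-orbits that meet every line of the cone. Extend their indicators to $K_p$-invariant Schwartz functions, and let $\cS_0$ be their span. The Mellin transforms of these functions span $J(\chi)^{K_p}$ for every $\chi$. Let $K'$ be a small compact open subgroup of $\Mp_2(\Q_p)$ that fixes $\cS_0$. Taking $f$ supported on the Borel subgroup times $K'$, we see that $\cR$ maps $\cS_0\otimes\overline{I(\chi)^{K'}}$ onto $J(\chi)^{K_p}$. The same holds for $\bar\chi^{-1}$.

By \eqref{eq:radon}, this finite-dimensional space maps onto $\theta_p^{K_p}$, and $Z_p$ has rank exactly $\dim J(\chi)^{K_p}$ on it. In a compact continuous family of Hermitian forms of constant rank, the nonzero eigenvalues are bounded away from zero. It remains to choose $L_p$ with $\cS_0\subset\C[L_p^*/L_p]$.
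\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pre}]
By orthogonality we may assume that $\psi_r\in\theta(\pi)$. After shrinking $K_f$, we may assume that $K_f=\prod K_p$, where $K_p$ is the stabilizer of a self-dual lattice $L_p$ for all large $p$. For these $p$, the space $\omega_p^{K_p}$ is generated under $\Mp_2(\Q_p)$ by the indicator of $L_p$ \cite[Chapter 5]{MVW}. So $\theta_p^{K_p}$ is spanned by the image of the unramified tensor. By the Cartan decomposition, the value of $Z_p$ on that tensor is
\[
1+O\Big(\sum_{j\ge1}(j+1)\,p^{j(2-\frac m2-1+\frac7{32})}\Big)=1+O(p^{-5/4}).
\]
The product over large $p$ is therefore $\asymp1$. At the remaining primes apply Lemma \ref{lem:local}. An $\Mp_2(\widehat\Z)$-invariant tensor in $\C[L^*/L]\otimes\bar\pi_f$, together with a vector of $\pi_\infty$, defines a cusp form of type $L$.

At infinity, \eqref{eq:radon} identifies $\theta_\infty$ with $J(r)$, isometrically up to a constant independent of $r$. Let $f\in I(r)$ have weight $\kappa$ and $f(1)=1$. For $\varphi$ of weight $\kappa$, the function $\cR(\varphi\otimes\bar f)$ is a fixed multiple of $\cR_r\varphi$. These vectors give the required forms $f_{r,\kappa}$.
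\end{proof}

\subsection{Pitale lifts}

As in \cite{FS}, we use nothing about these forms except their Hecke eigenvalues.

\begin{proof}[Proof of Proposition \ref{prop:pitale}]
For $V$ as in Section \ref{sec:sharp} we have $\mathrm{PGSV}_2\simeq\SO(V)$ and $G=\SO(V)\times\{\pm1\}$. The space $X_0$ corresponds to $K_f=\mathrm{PGSV}_2(\widehat\Z)\times\prod_p\{\pm1\}$.

Let $\psi$ be the Pitale lift of a Hecke eigenform in the Kohnen plus space, with eigenvalues $\lambda(p)=\alpha_p+\alpha_p^{-1}$. The Shimura correspondent of that form is a cuspidal representation $\tau$ of $\mathrm{PGL}_2$, generated by a Maass form of level one \cite{BM}. For odd $p$, the two Hecke eigenvalues of $\psi$ are \cite{Pit}
\[
p^{3/2}\lambda(p)+p^2+p\qquad\text{and}\qquad(p+1)\big(p^{3/2}\lambda(p)+p-1\big).
\]
Equivalently, its Satake parameter is $\{\alpha_p^{\pm1},p^{\pm1/2}\}$.

Let $\Pi$ be any irreducible cuspidal representation of $\SO(V)$ with these parameters. Its partial standard $L$-function is $L^S(s,\tau)\zeta^S(s+\frac12)\zeta^S(s-\frac12)$, which has a pole at $s=\frac32=\frac m2-1$. By \cite[Theorem 1.1]{GJS}, a pole at $\frac m2-j>0$ implies that some extension of $\Pi$ to $\OO(V)$ has a nonzero theta lift to $\Mp_{2j}$. For $j=1$ this lift is cuspidal. So $\Pi$ is not orthogonal to the restriction of some $\theta(\pi)$.

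Comparing Satake parameters, we see that $\pi$ belongs to the Waldspurger packet of $\tau$. Every $\tau_v$ is a principal series, induced from a character $\chi_v$. Hence the packet has the single member $\pi=\otimes I(\chi_v)$, which occurs with multiplicity one \cite{Wal}. Thus $\pi$ does not depend on $\Pi$. Taking orthogonal complements, we conclude that every such $\Pi$, and hence $\psi$, lies in the restriction of $\theta(\pi)$.

Finally, $-1\in G(\Q_v)$ acts on $\theta(\pi)$ by $\chi_v(-1)$. This sign is $1$ at each finite place because $\chi_v$ is unramified, and so it is $1$ at infinity by automorphy. Therefore $\pi_\infty\simeq I(r)$, where $r>1$ is the spectral parameter of $\tau$, and $\psi$ is a $K_f\,\SO(4)$-fixed vector of $\theta(\pi)$.
\end{proof}

\end{document}
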